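\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[text={6.5in,9in},centering,letterpaper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\Is}{I^{\#}}
\newcommand{\cpbar}{\overline{\mathbb{CP}}{}^2}
\DeclareMathOperator{\im}{im}

\title{Instantons and Saveliev's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We disprove Saveliev's conjecture that his $\nu$-invariant, a signed sum of the Betti numbers of instanton Floer homology, is an invariant of homology cobordism. In fact $\nu$ is unbounded on hyperbolic homology spheres that bound smooth acyclic 4-manifolds, so the rational instanton homology of such a manifold need not be 2-periodic. Along the way we give a formula for the $\ZZ/4$-graded framed instanton homology of $-1/2$-surgery on a knot. We conclude that no non-zero linear combination of the instanton Betti numbers is a homology cobordism invariant.
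\end{abstract}

\maketitle

\section{Introduction}

For an oriented integral homology 3-sphere $Y$, let $I(Y)$ be Floer's $\ZZ/8$-graded instanton homology \cite{floer} with rational coefficients, and let $b_j(Y)=\dim I(Y)_j$. Fr{\o}yshov \cite{froy} showed that $b_{j+4}=b_j$, so there are four Betti numbers. Their alternating sum is, up to sign, the Casson invariant. Saveliev \cite{sav1} introduced another signed sum,
\[
	\nu(Y)=\frac12\sum_{j=0}^7(-1)^{(j+1)(j+2)/2}\,b_j(Y)=(b_2-b_0)+(b_3-b_1),
\]
which vanishes whenever $I(Y)$ is 2-periodic. He conjectured that $\nu$ is an invariant of smooth homology cobordism. In particular, $\nu$ should vanish on the boundary of any smooth 4-manifold that is acyclic over $\ZZ$.

We show that this is false. Let $Z=\Sigma(2,3,7)$, viewed as $+1$-surgery on the figure-eight knot, and let $\kappa\subset Z$ be the core of the surgery. Let $R$ be the result of $-1/2$-surgery on the knot $\kappa\#\kappa$ in $Z\#Z$. A bar denotes reversal of orientation.

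\begin{theorem}\label{thm:main}
The homology sphere $N=R\#\overline R$ bounds a smooth acyclic 4-manifold and satisfies
\[
	b_0(N)-b_2(N)=b_1(N)-b_3(N)=2.
\]
Thus $\nu(N)=-4$, and $\nu$ is not an invariant of homology cobordism.
\end{theorem}

\noindent The failure can be arbitrarily large, and it is not confined to connected sums.

\begin{theorem}\label{thm:hyp}
For each $n\geq 1$ there are infinitely many hyperbolic homology spheres $Y$ that bound smooth acyclic 4-manifolds and have $\nu(Y)=1-5^n$.
\end{theorem}

\noindent The conjecture also cannot be repaired by changing the coefficients in the definition of $\nu$.

\begin{corollary}\label{cor:linear}
If $c_0,\dots,c_3$ are real numbers such that $\sum_{j=0}^3c_jb_j(Y)$ depends only on the homology cobordism class of $Y$, then every $c_j$ is zero.
\end{corollary}

We obtain these results from the framed instanton homology $\Is(Y)$, following the approach of Scaduto \cite{sca}. He equipped $\Is(Y)$ with an absolute $\ZZ/4$-grading, determined how the non-trivial bundles in the surgery exact triangle shift this grading, and expressed $\Is(Y)$ in terms of $I(Y)$. The quantity that matters for us is the Gaussian integer
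\[
	z(Y)=\sum_{j\in\ZZ/4}i^{\,j}\dim \Is(Y)_j,\qquad i=\sqrt{-1}.
\]
It is multiplicative under connected sum and is conjugated by reversal of orientation, so that $z(Y\#\overline Y)=|z(Y)|^2$. For the Brieskorn spheres $\Sigma(2,3,6k\pm1)$ computed in \cite{sca}, and hence for all of their connected sums, $z$ is a power of $i$. Our main computation gives a homology sphere for which it is not.

\begin{theorem}\label{thm:z}
We have $z(R)=1+2i$.
\end{theorem}

\subsection{Background \& Motivation}

Like the Casson invariant, $\nu$ is an integer lift of the Rokhlin invariant. The Casson invariant is not preserved by homology cobordism, but there were good reasons to expect that $\nu$ is. Saveliev \cite{sav1} proved 2-periodicity of $I(Y)$ for several families of homology spheres that bound acyclic manifolds. He also showed \cite{sav2} that on Seifert fibered homology spheres, oriented as links of singularities, $\nu$ agrees with the Neumann--Siebenmann invariant $\bar\mu$.

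The strongest positive result that we know of is recent. Daemi, Lidman, Miller Eismeier and Saveliev \cite{dlms} prove that the instanton homology of the boundary of any Mazur manifold is 2-periodic, with arbitrary coefficients. They also observe that for the Poincar\'e sphere $\Sigma(2,3,5)$, the instanton homology of $\Sigma(2,3,5)\#\overline{\Sigma(2,3,5)}$ is not 2-periodic over $\ZZ$ or $\ZZ/2$. That example is 2-periodic over $\QQ$, so its $\nu$-invariant vanishes. Theorem \ref{thm:main} shows that even rational 2-periodicity does not extend from Mazur manifolds to all acyclic manifolds. We do not know whether it extends to all contractible ones.

\subsection{Outline \& Attributions}

The gauge theory used here is all taken from the literature, mostly in the form given in \cite{sca}. Our surgery formula, Theorem \ref{thm:surgery}, is a numerical version of Floer's exact triangle for slopes at distance two, for which see Culler, Daemi and Xie \cite{cdx}. We derive it from the ordinary triangle. The use of embedded surgery traces in \S\ref{sec:sums} is in the spirit of Baldwin and Sivek's work on concordance \cite{bs1}. The manifold $R$ was suggested by an analogy with the immersed curves of Hanselman, Rasmussen and Watson \cite{hrw}, although Heegaard Floer homology plays no part in the proofs.

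In \S\ref{sec:story} we describe the construction and outline the argument. In \S\ref{sec:review} we state the results on instanton homology that we need. In \S\ref{sec:surgery} we prove the surgery formula, and in \S\ref{sec:sums} we prove Theorem \ref{thm:z}. In \S\ref{sec:unframed} we pass to Floer's groups and prove Theorem \ref{thm:main} and Corollary \ref{cor:linear}. In \S\ref{sec:hyp} we prove Theorem \ref{thm:hyp}.

\section{The Construction}\label{sec:story}

In this section we fix notation and outline the proof of Theorem \ref{thm:main}. All Floer groups have rational coefficients. For a finite-dimensional $\ZZ/4$-graded vector space $A$ we write
\[
	P(A)=\sum_j(\dim A_j)\,t^j\in\ZZ[t]/(t^4-1),
\]
and we let $z(A)$ be the value of $P(A)$ at $t=i$. We abbreviate $P(\Is(Y))$ to $P(Y)$.

Let $K$ be a knot in a homology sphere $Y$. Write $Y_k$ for the result of $-1/k$-surgery on $K$, and $K_k\subset Y_k$ for the core of the surgery. Thus $(Y_0,K_0)=(Y,K)$, and $Y_{k+1}$ is $-1$-surgery on $K_k$. Let $W(K):Y\to Y_1$ be the trace of $-1$-surgery on $K$. Its second homology is generated by a class $H$ of square $-1$, and it carries two $SO(3)$-bundles, distinguished by $e=w_2(H)\in\ZZ/2$. These give two maps
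\[
	F^e_K:\Is(Y)\to \Is(Y_1),\qquad e\in\ZZ/2,
\]
where $F_K^0$ has degree $0$ and $F_K^1$ has degree $2$.

\begin{theorem}\label{thm:surgery}
Let $L=\ker F^0_K\cap\ker F^1_K$. Then
\begin{equation}\label{eq:P}
	P(Y_2)=(1+t^2)P(Y_1)-t^2P(\Is(Y)/L)+t^3P(L),
\end{equation}
and in particular
\begin{equation}\label{eq:z}
	z(Y_2)=z(\Is(Y)/L)-i\,z(L).
\end{equation}
Furthermore,
\begin{equation}\label{eq:ker}
	\ker F^0_{K_1}=F^1_K(\ker F^0_K).
\end{equation}
\end{theorem}

\noindent The useful feature of (\ref{eq:z}) is that the intermediate manifold $Y_1$ has disappeared.

We will use the following description of $(Z,\kappa)$. Let $B_1\cup B_2\cup B_3$ be the Borromean rings, with surgery coefficients $+1,+1,-1$. Blowing down two components whose coefficients have opposite signs turns the remaining one into a figure-eight knot. So the surgered manifold is $Z$, and the cores $\kappa$ and $\kappa'$ of the surgeries on $B_1$ and $B_2$ are each the core of $+1$-surgery on a figure-eight knot. Each $B_j$ bounds a genus one surface disjoint from the other two components, and any two components form an unlink. It follows that
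\begin{itemize}
\item[($*$)] undoing the surgery on either $B_2$ or $B_3$ turns $(Z,\kappa)$ into the unknot in $S^3$.
\end{itemize}
Write $R_k$ for $-1/k$-surgery on $\kappa\#\kappa\subset Z\#Z$, so that $R=R_2$. The knot $\kappa\#\kappa$ has genus at most two.

The group $\Is(Z)$ has one generator in each of the degrees $0,2,3$, so $z(Z)=-i$ and $z(Z\#Z)=-1$. We show in \S\ref{sec:sums} that for $\kappa\#\kappa$ the quotient $\Is(Z\#Z)/L$ is one-dimensional and lies in degree $0$. Then $z(L)=-2$, and (\ref{eq:z}) gives $z(R)=1+2i$. Hence $z(N)=5$. Finally, we show in \S\ref{sec:unframed} that no information is lost in passing from $I(N)$ to $\Is(N)$, in the sense that
\[
	P(N)=1+(1+t^3)\sum_{j=0}^3b_j(N)\,t^j.
\]
Setting $t=i$ gives Theorem \ref{thm:main}.

\section{Instanton Homology}\label{sec:review}

In this section we state the known results on which the proofs rely. Our grading conventions are those of \cite{sca}.

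\subsection{Groups \& Gradings}

An $SO(3)$-bundle $\MM$ over a closed, connected, oriented 3-manifold has a framed instanton homology $\Is(\MM)$, which is finite-dimensional and relatively $\ZZ/4$-graded. For the trivial bundle over $Y$ the group is written $\Is(Y)$, and the grading is absolute. A bundle over a homology sphere is trivial and its automorphisms lift to $SU(2)$, so we omit it from the notation. For a homology sphere $Y$ we have
\begin{equation}\label{eq:dual}
	P(\overline Y)(t)=P(Y)(t^{-1}),\qquad b_j(\overline Y)=b_{5-j}(Y),
\end{equation}
by \cite[\S7.4, \S9.1]{sca}. We also use the computations \cite[\S7.6, Cor.~1.6]{sca}
\begin{equation}\label{eq:basic}
	P(S^3)=1,\qquad P(Z)=1+t^2+t^3.
\end{equation}

\subsection{Cobordism Maps}

A connected cobordism $X$, equipped with a bundle and a path between the basepoints of its ends, induces a map on framed instanton homology. We regard these maps as defined up to sign. They obey the composition law. For a 2-handle cobordism the path is a product path disjoint from the handles.

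Each map is homogeneous, of a degree determined by the index formula and additive under composition. If both ends are homology spheres and $w=w_2$ is the Stiefel--Whitney class of the bundle, the degree is \cite[Prop.~7.1]{sca}
\begin{equation}\label{eq:deg}
	-\tfrac32\big(\chi(X)+\sigma(X)\big)+2\,w^2 \mod 4,
\end{equation}
where $w^2\in\ZZ/2$ is the mod 2 self-intersection.

Suppose $X$ contains an embedded sphere $S$ of square $-1$ disjoint from the path, so that $X=X'\#\cpbar$. The \emph{blow-up formula} says the following; see \cite[\S5.2]{sca} and \cite{bs2}.
\begin{itemize}
\item If $w(S)=1$, then $X$ induces the zero map.
\item If $w(S)=0$, then the bundle descends to $X'$, and $X$ and $X'$ have the same degree and induce the same map.
\end{itemize}

The \emph{K\"unneth formula} identifies the framed homology of a connected sum with the tensor product of the framed homologies of the summands, preserving the absolute gradings when the bundles are trivial \cite[Cor.~5.9]{km}, \cite[\S7.7]{sca}. Write $X_1\Join X_2$ for the sum of two cobordisms along their paths. Under the K\"unneth isomorphisms, $X_1\Join X_2$ induces the tensor product of the two cobordism maps, up to signs on homogeneous elements. These statements come from excision along tori in the $T^3$ summands used to define $\Is$, and hold for arbitrary bundles on $X_1$ and $X_2$.

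\subsection{The Exact Triangle}\label{sec:triangle}

Let $K$ be a knot in a homology sphere $Y$, and let $M$ be the result of $0$-surgery on $K$. There are 2-handle cobordisms
\[
	M\xrightarrow{\;U(K)\;}Y\xrightarrow{\;W(K)\;}Y_1\xrightarrow{\;W'(K)\;}M,
\]
where $U(K)$ is the trace of $0$-surgery on $K$, turned upside down and with orientation reversed. In the composite of any two consecutive cobordisms, the cocore of the first handle and the core of the second form a sphere of square $-1$.

Let $\MM$ be either of the two bundles over $M$. Then there are bundles over the three cobordisms, restricting to $\MM$ over $M$, for which
\begin{equation}\label{eq:triangle}
	\cdots\to \Is(\MM)\to \Is(Y)\to \Is(Y_1)\to \Is(\MM)\to\cdots
\end{equation}
is exact. These bundles are non-trivial on each of the spheres just described. See \cite[Thm.~2.1, \S3.4, \S7.5]{sca}. When $\MM$ is non-trivial, the unframed group $I(\MM)$ is defined and we also have Floer's original triangle \cite[Thm.~2.1]{sca},
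\begin{equation}\label{eq:floer}
	\cdots\to I(\MM)\to I(Y)\to I(Y_1)\to I(\MM)\to\cdots.
\end{equation}

\subsection{Framed \& Unframed Groups}

The Floer complex $C$ of a homology sphere $Y$ carries maps $\delta:C\to\QQ$ and $\delta':\QQ\to C$ defined using the trivial connection, and a degree 4 map $v:C\to C$. Fr{\o}yshov's reduced group $\widehat I(Y)$ is a subquotient of $I(Y)$, on which $u=2v$ induces a degree 4 automorphism. If $\widehat I(Y)=I(Y)$, then $\delta$ and $\delta'$ induce zero on homology. This equality holds when Fr{\o}yshov's invariant $h(Y)$ is zero, and in particular when $Y$ bounds both a positive definite and a negative definite simply connected 4-manifold. See \cite{froy} and \cite[\S9.2, \S9.3]{sca}.

\begin{theorem}[{\cite[Thm.~1.3, Cor.~1.5, \S9.8]{sca}}]\label{thm:sca}
Let $Y$ be a homology sphere.
\begin{enumerate}
\item If $A$ is the kernel of $u^2-64$ on $\bigoplus_{j=0}^3\widehat I(Y)_j$, then $P(Y)=1+(1+t^3)P(A)$.
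\item If $Y$ is $\pm1$-surgery on a knot in $S^3$ of genus at most two, then $u^2=64$ on $\widehat I(Y)$.
\item If a bundle $\MM$ is non-trivial on an embedded oriented surface of genus at most two, then $\dim \Is(\MM)=\dim I(\MM)$.
\end{enumerate}
\end{theorem}

\section{Two Consecutive Surgeries}\label{sec:surgery}

In this section we prove Theorem \ref{thm:surgery}. We keep the notation of \S\ref{sec:triangle}.

\subsection{The Bundles}

Let $\Sigma$ be a Seifert surface for $K$. The knot $K$ bounds the cocore disk $D$ in $U(K)$ and the core disk $D'$ in $W(K)$. The class $\widehat\Sigma=[\Sigma\cup D]$ generates $H_2(U(K))$, and comes from a generator of $H_2(M)$. The class $H=[\Sigma\cup D']$ generates $H_2(W(K))$.

\begin{lemma}\label{lem:image}
Equip $U(K)$ with any bundle such that $w(\widehat\Sigma)=e+1$. Then the image of the induced map is $\ker F^e_K$.
\end{lemma}

\begin{proof}
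An $SO(3)$-bundle over a connected 4-manifold with non-empty boundary is determined up to isomorphism by $w_2$, and isomorphic bundles over $U(K)$ induce maps with the same image. So we may assume that the bundle is the one appearing in (\ref{eq:triangle}), for the appropriate $\MM$. The sphere $D\cup D'$ represents $H+\widehat\Sigma$ mod 2, and the bundle of the triangle is non-trivial on it. Hence $w(H)=e$, and the next map in (\ref{eq:triangle}) is $F^e_K$. The lemma follows from exactness.
\end{proof}

\begin{lemma}\label{lem:degree}
If $\MM$ is non-trivial, the composite cobordism $Y_1\to M\to Y$ in (\ref{eq:triangle}) has degree $-1$.
\end{lemma}

\begin{proof}
The composite has two 2-handles, so $\chi=2$ and its second homology is $\ZZ^2$. Its sphere $S$ of square $-1$ meets $M$ in the core of the surgery, and this core meets $\widehat\Sigma$ once. Thus $S^2=-1$, $S\cdot\widehat\Sigma=\pm1$ and $\widehat\Sigma^2=0$. It follows that $S$ and $\widehat\Sigma$ form a basis and that $\sigma=0$. Since $w(S)=w(\widehat\Sigma)=1$, the class $w$ is dual to $S$, and $w^2=1$. Now (\ref{eq:deg}) gives $-3+2=-1$.
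\end{proof}

\subsection{Comparing Two Triangles}

\begin{proof}[Proof of Theorem \ref{thm:surgery}]
The knots $K$ and $K_1$ have the same $0$-surgery $M$. Let $\MM$ be the non-trivial bundle over $M$, and write $B=\Is(\MM)$ and $A_k=\Is(Y_k)$. By the proof of Lemma \ref{lem:image}, the triangles for $K$ and $K_1$ have the form
\[
	B\xrightarrow{\;G\;}A_0\xrightarrow{\;F^0_K\;}A_1\xrightarrow{\;E\;}B,
	\qquad\qquad
	B\xrightarrow{\;G'\;}A_1\xrightarrow{\;F^0_{K_1}\;}A_2\xrightarrow{\;E'\;}B.
\]

We claim that the bundles over $M$ in the two triangles can be identified so that
\begin{equation}\label{eq:G}
	G'=\pm F^1_K\circ G.
\end{equation}
The cobordism $W(K)\circ U(K)$ is built on $M$ by attaching one 2-handle along the core of the surgery, and a second along a $-1$-framed meridian of this core. Blowing down the meridian leaves a single handle along the core, whose outgoing end is $Y_1$. That is,
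\[
	W(K)\circ U(K)\cong U(K_1)\#\cpbar,
\]
with exceptional sphere $D\cup D'$. The bundle that induces $F^1_K\circ G$ has $w(H)=w(\widehat\Sigma)=1$, so it is trivial on this sphere. It therefore descends to a bundle on $U(K_1)$ that is non-trivial over $M$. The latter is isomorphic to the bundle that defines $G'$. Use such an isomorphism to identify the bundles over $M$. Then (\ref{eq:G}) follows from the blow-up formula. Taking images in (\ref{eq:G}) and using exactness gives (\ref{eq:ker}).

Now lift the relative grading of $B$ to an absolute one so that $G$ has degree $0$. By the preceding paragraph $G'$ has degree $2$. By Lemma \ref{lem:degree}, applied to $K$ and to $K_1$, the map $E$ has degree $-1$ and $E'$ has degree $+1$. Put
\[
	a_k=P(A_k),\qquad q=P(\ker F^0_K),\qquad \ell=P(L).
\]
The cokernel of $F^0_K$ has polynomial $a_1-a_0+q$, so the first triangle gives
\[
	P(B)=q+t^{-1}(a_1-a_0+q).
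\]
By (\ref{eq:G}), the map $G$ induces a degree $0$ isomorphism from $B/\ker G'$ to $(\ker F^0_K)/L$. Hence
\[
	P(\im G')=t^2(q-\ell),\qquad P(\ker G')=\ell+t^{-1}(a_1-a_0+q).
\]
The second triangle then gives
\begin{align*}
	a_2&=a_1-P(\im G')+t^{-1}P(\ker G')\\
	&=a_1-t^2(q-\ell)+t^3\ell+t^2(a_1-a_0+q)\\
	&=(1+t^2)a_1-t^2(a_0-\ell)+t^3\ell.
\end{align*}
This is (\ref{eq:P}), and (\ref{eq:z}) follows by setting $t=i$.
\end{proof}

\noindent As a check, the right-handed trefoil in $S^3$ has $Y_1=\Sigma(2,3,7)$ and $Y_2=\Sigma(2,3,13)$. With $L=0$, formula (\ref{eq:P}) gives $P(Y_2)=2+t+t^2+t^3$, in agreement with \cite[Cor.~1.6]{sca}.

\section{Connected Sums of Knots}\label{sec:sums}

In this section we prove Theorem \ref{thm:z}. We first give one criterion for the maps $F^e_K$ to vanish and one for them not to vanish.

\subsection{Spheres \& Disks}

\begin{lemma}\label{lem:vanish}
Let $K\subset Y$ and $K'\subset Y'$ be knots in homology spheres. Under the K\"unneth isomorphism,
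\[
	\ker F^{e}_{K}\otimes\ker F^{e'}_{K'}\subset\ker F^{\,e+e'+1}_{K\#K'}
\]
for all $e,e'\in\ZZ/2$.
\end{lemma}

\begin{proof}
Let $\widehat\Sigma$ and $\widehat\Sigma'$ be the generators of $H_2(U(K))$ and $H_2(U(K'))$, and choose bundles with $w(\widehat\Sigma)=e+1$ and $w(\widehat\Sigma')=e'+1$. By Lemma \ref{lem:image} and the K\"unneth formula, the left side is the image of the map induced by $U(K)\Join U(K')$. So it suffices to show that
\[
	X=W(K\#K')\circ\big(U(K)\Join U(K')\big)
\]
induces zero when $w(H)=e+e'+1$.

Join the cocore disks in $U(K)$ and $U(K')$ by the band used to form $K\#K'$. The result is a disk with boundary $K\#K'$. Together with the core disk of $W(K\#K')$ it forms an embedded sphere $S\subset X$ in the class $H\pm\widehat\Sigma\pm\widehat\Sigma'$. The classes $\widehat\Sigma$ and $\widehat\Sigma'$ come from $\partial X$, so they pair trivially with everything, and $S^2=H^2=-1$. We also have
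\[
	w(S)=(e+e'+1)+(e+1)+(e'+1)=1.
\]
By the blow-up formula, $X$ induces zero.
\end{proof}

\begin{lemma}\label{lem:disk}
Let $V:Y\to Y'$ be a cobordism between homology spheres, with the trivial bundle. Suppose $K\subset Y$ bounds a smooth properly embedded disk $D\subset V$ whose union with a Seifert surface is null-homologous in $V$. Then the map induced by $V$ factors through $F^0_K$.
\end{lemma}

\begin{proof}
By general position we may assume that $D$ misses the path in $V$. Form $V\#\cpbar$ and tube $D$ to the exceptional sphere. The union of the new disk with a Seifert surface has square $-1$, so a regular neighborhood of the union of $Y$ and this disk is $W(K)$. Thus $V\#\cpbar=V'\circ W(K)$ for some cobordism $V'$. With trivial bundles, the left side induces the same map as $V$, by the blow-up formula.
\end{proof}

\subsection{The Computation}

\begin{lemma}\label{lem:kappa}
We have $F^1_\kappa=0$ and $\ker F^0_\kappa=\Is(Z)_2\oplus \Is(Z)_3$. The same holds for $\kappa'$.
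\end{lemma}

\begin{proof}
Surgery on $\kappa$ with coefficient $-1/k$ is surgery on the figure-eight knot with coefficient $1/(1-k)$. For $k=1$ this gives $S^3$. For $k=2$ it gives $\overline Z$, as the figure-eight knot is amphichiral. By (\ref{eq:dual}) and (\ref{eq:basic}), formula (\ref{eq:P}) reads
\[
	1+t+t^2=(1+t^2)-t^2(1+t^2+t^3)+(t^2+t^3)P(L).
\]
This simplifies to $(1+t)P(L)=1+t^2+2t^3$. The coefficient of $t$ shows that $L_0=L_1=0$, and then $P(L)=t^2+t^3$. Thus $L=\Is(Z)_2\oplus \Is(Z)_3$.

The map $F^1_\kappa$ has degree $2$ and its target $\Is(S^3)$ lies in degree $0$, so it also vanishes on $\Is(Z)_0$. Hence $F^1_\kappa=0$ and $\ker F^0_\kappa=L$. We have used only that $\kappa$ is the core of $+1$-surgery on a figure-eight knot, which is also true of $\kappa'$.
\end{proof}

\begin{prop}\label{prop:rank}
We have $F^1_{\kappa\#\kappa}=0$. The quotient of $\Is(Z\#Z)$ by $\ker F^0_{\kappa\#\kappa}$ is one-dimensional and lies in degree $0$.
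\end{prop}

\begin{proof}
Write $A=\Is(Z)$ and $A'=\Is(Z)_2\oplus \Is(Z)_3$. By Lemma \ref{lem:kappa} these are $\ker F^1_\kappa$ and $\ker F^0_\kappa$. Lemma \ref{lem:vanish} with $(e,e')=(1,1)$ gives $F^1_{\kappa\#\kappa}=0$. With $(e,e')=(0,1)$ and $(1,0)$ it gives
\[
	A'\otimes A+A\otimes A'\subset\ker F^0_{\kappa\#\kappa}.
\]
The quotient of $A\otimes A$ by the left side is one-dimensional and lies in degree $0$. It remains to show that $F^0_{\kappa\#\kappa}\neq0$.

Let $V=W(\kappa'):Z\to S^3$ be the cobordism that undoes the surgery on $B_2$. With the trivial bundle it induces $F^0_{\kappa'}$, which is non-zero by Lemma \ref{lem:kappa}. By ($*$), the product annulus on $\kappa$ ends in an unknot in $S^3$, so it can be capped off to give a disk $D\subset V$ with boundary $\kappa$. There is a Seifert surface for $\kappa$ disjoint from $\kappa'$. Its union with $D$ is homologous to a cycle in $S^3$, and so is null-homologous.

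The band sum of two copies of $D$ is a disk in $V\Join V$ with boundary $\kappa\#\kappa$, and it satisfies the hypothesis of Lemma \ref{lem:disk}. By the K\"unneth formula, $V\Join V$ induces a non-zero map. This map factors through $F^0_{\kappa\#\kappa}$, which is therefore non-zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:z}]
Apply Theorem \ref{thm:surgery} to $\kappa\#\kappa$. By Proposition \ref{prop:rank} we have $z(\Is(Z\#Z)/L)=1$. Since $z(Z\#Z)=(-i)^2=-1$, we get $z(L)=-2$. Then (\ref{eq:z}) gives $z(R)=1+2i$.
\end{proof}

\section{Passing to Floer's Groups}\label{sec:unframed}

In this section we prove Theorem \ref{thm:main} and Corollary \ref{cor:linear}. Write
\[
	p_Y(t)=\sum_{j=0}^3b_j(Y)\,t^j,
\]
so that $p_Y(i)=(b_0-b_2)+(b_1-b_3)i$ and $\nu(Y)=-\operatorname{Re}p_Y(i)-\operatorname{Im}p_Y(i)$.

\subsection{Semisimple Homology Spheres}

\begin{definition}
A homology sphere $Y$ is \emph{semisimple} if $\widehat I(Y)=I(Y)$ and $u^2=64$ on this group.
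\end{definition}

\noindent Since $u$ is an automorphism of degree 4, the kernel of $u^2-64$ on all of $\widehat I(Y)$ has twice the dimension of the space $A$ in Theorem \ref{thm:sca}(1). Thus for every homology sphere
\begin{equation}\label{eq:ineq}
	\dim \Is(Y)\leq 1+\dim I(Y),
\end{equation}
with equality if and only if $Y$ is semisimple. In that case $P(Y)=1+(1+t^3)p_Y$, and so
\begin{equation}\label{eq:pz}
	p_Y(i)=\frac{z(Y)-1}{1-i}.
\end{equation}

\begin{lemma}\label{lem:sum}
If $Y$ and $Y'$ are semisimple, then so are $\overline Y$ and $Y\#Y'$.
\end{lemma}

\begin{proof}
By (\ref{eq:dual}), neither side of (\ref{eq:ineq}) changes under reversal of orientation. For the connected sum we use Fukaya's theorem \cite{fuk}, in the form of \cite[Thm.~9.1]{sca}. Let $C$ and $C'$ be the Floer complexes of $Y$ and $Y'$. Then $I(Y\#Y')$ is the homology of
\[
	(C\otimes C')\;\oplus\;(C\oplus C')\;\oplus\;(C\otimes C')[3].
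\]
Up to signs, the differential consists of the usual differentials on these three summands and three further components:
\begin{itemize}
\item $1\otimes\delta$ and $\delta\otimes1$, from the first summand to the second;
\item $1\otimes\delta'$ and $\delta'\otimes1$, from the second summand to the third;
\item $v\otimes1+1\otimes v$, from the first summand to the third.
\end{itemize}
Consider the spectral sequence of the resulting three-step filtration. Its first differential is zero, because $\delta$ and $\delta'$ induce zero on homology. Since $\delta$ vanishes on cycles, the second differential is the endomorphism $v\otimes1+1\otimes v$ of $I(Y)\otimes I(Y')$. There are no further differentials.

Put $d=\dim I(Y)$ and $d'=\dim I(Y')$. On each of these groups $v^2=16$, and $v$ anticommutes with the involution that is $+1$ in degrees $0,\dots,3$ and $-1$ in degrees $4,\dots,7$. So $v$ is diagonalizable, with eigenvalues $4$ and $-4$ of equal multiplicity. The second differential therefore has rank $dd'/2$, and
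\[
	1+\dim I(Y\#Y')=1+d+d'+dd'=(1+d)(1+d').
\]
By the K\"unneth formula the right side is $\dim \Is(Y\#Y')$.
\end{proof}

\begin{lemma}\label{lem:step}
Let $K$ be a knot of genus at most two in a semisimple homology sphere $Y$. If $F^0_K$ is injective, then $Y_1$ is semisimple.
\end{lemma}

\begin{proof}
Let $\MM$ be the non-trivial bundle over the $0$-surgery. By hypothesis, the triangle (\ref{eq:triangle}) for $\MM$ is a short exact sequence. Using Theorem \ref{thm:sca}(3) and then (\ref{eq:floer}), we find
\[
	\dim \Is(Y_1)=\dim \Is(Y)+\dim \Is(\MM)=1+\dim I(Y)+\dim I(\MM)\geq1+\dim I(Y_1).
\]
So equality holds in (\ref{eq:ineq}) for $Y_1$.
\end{proof}

\begin{prop}\label{prop:ss}
The homology spheres $Z$, $R_1$ and $R$ are semisimple.
\end{prop}

\begin{proof}
By ($*$), undoing the surgery on $B_2$ or on $B_3$ turns $Z$ into $S^3$. The same operation, performed in the second summand of $Z\#Z$, turns $R_1$ into $-1$-surgery on $\kappa\subset Z$, which is again $S^3$. The genus one surfaces bounded by $B_2$ and $B_3$ lie in the exterior of the Borromean rings and are unaffected by the other surgeries. Thus each of $Z$ and $R_1$ is $+1$-surgery on a knot of genus at most one in $S^3$, and is also $-1$-surgery on such a knot. The traces of these surgeries are simply connected and definite of opposite signs, so $\widehat I=I$. By Theorem \ref{thm:sca}(2), both $Z$ and $R_1$ are semisimple.

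Let $K_1\subset R_1$ be the core of the surgery on $\kappa\#\kappa$. It has the same exterior as $\kappa\#\kappa$, and so has genus at most two. Since $F^1_{\kappa\#\kappa}=0$, equation (\ref{eq:ker}) shows that $F^0_{K_1}$ is injective. By Lemma \ref{lem:step}, $R=R_2$ is semisimple.
\end{proof}

\subsection{The Counterexample}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $R^\circ$ be the complement of an open ball in $R$. Then $N=R\#\overline R$ is the boundary of the acyclic manifold $R^\circ\times[0,1]$. By Proposition \ref{prop:ss} and Lemma \ref{lem:sum}, $N$ is semisimple. By Theorem \ref{thm:z}, (\ref{eq:dual}) and the K\"unneth formula, $z(N)=(1+2i)(1-2i)=5$. Then (\ref{eq:pz}) gives $p_N(i)=2+2i$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:linear}]
Let $c$ be the linear functional on $\mathbb{R}[t]/(t^4-1)$ with $c(t^j)=c_j$. Since $I(S^3)=0$, we have $c(p_Y)=0$ whenever $Y$ bounds an acyclic manifold.

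The sphere $\Sigma(2,3,13)$ bounds a contractible manifold \cite{ak} and has polynomial $t+t^3$, by \cite{fs}. The sphere $Z\#\overline Z$ bounds an acyclic manifold and is semisimple, with $\dim \Is=9$ and $z=1$. So its four Betti numbers sum to $4$, with $b_0=b_2$ and $b_1=b_3$. It has an orientation-reversing diffeomorphism, so (\ref{eq:dual}) gives $b_0=b_1$. Its polynomial is therefore $1+t+t^2+t^3$.

It follows that $c$ vanishes on $1+t^2$ and $t+t^3$. Hence $c(p)=c'(p(i))$ for some real-linear map $c':\mathbb{C}\to\mathbb{R}$. Theorem \ref{thm:main} gives $c'(2+2i)=0$. Finally, $N\#Z$ and $Z$ are homology cobordant and semisimple, with $z=-5i$ and $z=-i$ respectively. By (\ref{eq:pz}),
\[
	p_{N\#Z}(i)-p_Z(i)=\frac{-4i}{1-i}=2-2i.
\]
So $c'(2-2i)=0$ as well, and $c=0$.
\end{proof}

\section{Hyperbolic Examples}\label{sec:hyp}

In this section we prove Theorem \ref{thm:hyp} by performing surgery on slice knots.

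\begin{lemma}\label{lem:slice}
Let $K$ be a knot of genus at most two in a semisimple homology sphere $Y$, and suppose $K$ bounds a smooth disk in $Y\times[0,1]$. Then for every even $k\geq0$ the manifold $Y_k$ is semisimple, is homology cobordant to $Y$, and has $z(Y_k)=z(Y)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:disk} with $V=Y\times[0,1]$, the identity of $\Is(Y)$ factors through $F^0_K$. So $F^0_K$ is injective. By (\ref{eq:ker}) and induction, $F^0_{K_k}$ is injective for all $k\geq0$. Lemma \ref{lem:step} then shows that every $Y_k$ is semisimple. Applying (\ref{eq:z}) to $K_k$, for which $L=0$, gives $z(Y_{k+2})=z(Y_k)$.

The disk gives a concordance in $Y\times[0,1]$ from $K$ to an unknot. As in \cite{gordon}, performing $-1/k$-surgery along this concordance gives a homology cobordism from $Y_k$ to $Y$.
\end{proof}

We use two results of Myers \cite[Thm.~1.1, Lemma~2.1]{myers}. A compact orientable 3-manifold with non-empty boundary is \emph{excellent} if it is irreducible and boundary-irreducible, is not a ball, and contains no essential annulus or torus. First, in a compact connected orientable 3-manifold with no spherical boundary components, every properly embedded arc is homotopic rel endpoints to one with excellent exterior. Second, suppose that cutting a 3-manifold along a connected two-sided surface $F$ with $\chi(F)<0$ gives an excellent manifold, in which the two copies of $F$ and the remainder of the boundary are incompressible. Then the original manifold is excellent.

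\begin{lemma}\label{lem:myers}
Every homology sphere $Y$ contains a hyperbolic knot of genus one that bounds a smooth disk in $Y\times[0,1]$.
\end{lemma}

\begin{proof}
Let $T$ be an unknotted solid torus contained in a ball in $Y$. Let $A\subset T$ be a properly embedded untwisted annulus containing the core of $T$, so that $\partial A$ is a two-component unlink. Choose an arc in $Y\setminus\operatorname{int}T$ that joins the two components of $\partial A$ and has excellent exterior $X$. Attach a band to $A$ along this arc so that the resulting surface $F$ is orientable. Then $F$ has genus one and its boundary is a knot $K$. As $K$ is obtained from an unlink by a single band fusing its components, it bounds a disk in $Y\times[0,1]$.

Cutting the exterior of $K$ along $F$ gives $X$. The surface $\partial X$ is incompressible of genus two, and it is the union of the two copies of $F$ and an essential annulus. So these three pieces are incompressible, and the exterior of $K$ is excellent. By Thurston's hyperbolization theorem \cite{thurston}, $K$ is hyperbolic.
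\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
Let $Y$ be the connected sum of $n$ copies of $N$. It bounds a smooth acyclic manifold, is semisimple by Lemma \ref{lem:sum}, and has $z(Y)=5^n$. Choose $K\subset Y$ as in Lemma \ref{lem:myers}. For even $k\geq0$, Lemma \ref{lem:slice} shows that $Y_k$ bounds a smooth acyclic manifold, and (\ref{eq:pz}) gives
\[
	p_{Y_k}(i)=\frac{5^n-1}{2}\,(1+i).
\]
Hence $\nu(Y_k)=1-5^n$. By Thurston's Dehn surgery theorem \cite{thurston}, the manifolds $Y_k$ are hyperbolic for all large $k$. Their volumes are strictly smaller than that of $Y\setminus K$ and converge to it, so infinitely many of them are distinct.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ak} S.~Akbulut and R.~Kirby, \emph{Mazur manifolds}, Michigan Math. J. 26 (1979).

\bibitem{bs1} J.~A.~Baldwin and S.~Sivek, \emph{Framed instanton homology and concordance}, J. Topol. 14 (2021).

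\bibitem{bs2} J.~A.~Baldwin and S.~Sivek, \emph{Instantons and L-space surgeries}, J. Eur. Math. Soc. 25 (2023).

\bibitem{cdx} L.~Culler, A.~Daemi and Y.~Xie, \emph{Surgery, polygons and $SU(N)$-Floer homology}, J. Topol. 13 (2020).

\bibitem{dlms} A.~Daemi, T.~Lidman, M.~Miller Eismeier and N.~Saveliev, \emph{Mazur manifolds and instanton Floer homology}, arXiv:2611.36506.

\bibitem{fs} R.~Fintushel and R.~J.~Stern, \emph{Instanton homology of Seifert fibred homology three spheres}, Proc. London Math. Soc. 61 (1990).

\bibitem{floer} A.~Floer, \emph{An instanton-invariant for 3-manifolds}, Comm. Math. Phys. 118 (1988).

\bibitem{froy} K.~A.~Fr{\o}yshov, \emph{Equivariant aspects of Yang--Mills Floer theory}, Topology 41 (2002).

\bibitem{fuk} K.~Fukaya, \emph{Floer homology of connected sum of homology 3-spheres}, Topology 35 (1996).

\bibitem{gordon} C.~McA.~Gordon, \emph{Knots, homology spheres, and contractible 4-manifolds}, Topology 14 (1975).

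\bibitem{hrw} J.~Hanselman, J.~Rasmussen and L.~Watson, \emph{Bordered Floer homology for manifolds with torus boundary via immersed curves}, J. Amer. Math. Soc. 37 (2024).

\bibitem{km} P.~B.~Kronheimer and T.~S.~Mrowka, \emph{Khovanov homology is an unknot-detector}, Publ. Math. Inst. Hautes \'Etudes Sci. 113 (2011).

\bibitem{myers} R.~Myers, \emph{Excellent 1-manifolds in compact 3-manifolds}, Topology Appl. 49 (1993).

\bibitem{sav1} N.~Saveliev, \emph{Floer homology and invariants of homology cobordism}, Internat. J. Math. 9 (1998).

\bibitem{sav2} N.~Saveliev, \emph{Floer homology of Brieskorn homology spheres}, J. Differential Geom. 53 (1999).

\bibitem{sca} C.~W.~Scaduto, \emph{Instantons and odd Khovanov homology}, J. Topol. 8 (2015); arXiv:1401.2093.

\bibitem{thurston} W.~P.~Thurston, \emph{Three dimensional manifolds, Kleinian groups and hyperbolic geometry}, Bull. Amer. Math. Soc. 6 (1982).

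\end{thebibliography}

\end{document}
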